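\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\de}{\partial}
\newcommand{\la}{{\boldsymbol\lambda}}
\newcommand{\mub}{{\boldsymbol\mu}}
\newcommand{\deb}{{\boldsymbol\partial}}
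\newcommand{\yb}{{\boldsymbol y}}

\title[Duality for linearly compact Lie superalgebras]{Duality of representations for arbitrary linearly compact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every linearly compact Lie superalgebra we obtain a canonical involutive duality on the bounded derived category of finitely generated continuous modules. It takes parabolic Verma modules to shifts of parabolic Verma modules, which proves a conjecture of Cantarini, Caselli and Kac. For simple Lie superalgebras it induces an involution on the irreducible modules of minimal positive growth, and it arranges the degenerate Verma modules in complexes. We also give a necessary and sufficient condition for the existence of a $D$-conformal structure, from which the case of $E(4,4)$ follows without computation.
\end{abstract}
\maketitle

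\section{Introduction}
Cantarini, Caselli and Kac \cite{CCK} used Lie conformal superalgebras to dualize continuous modules over certain $\Z$-graded linearly compact Lie superalgebras $L$. Their method requires a $D$-conformal structure on $L$, that is, a suitable realization of $L$ as an annihilation algebra (see Section \ref{conformal}).

For an open subalgebra $K\subset L$ and a finite-dimensional continuous $K$-module $F$, let $M(F)=\Ind_K^LF$ be the parabolic Verma module, and let $F^\vee$ be the module $F^*$ shifted by the character
\begin{equation}\label{chi}
\chi(a)=\str(\ad a|_{L/K}),\qquad a\in K.
\end{equation}
It is shown in \cite{CCK} that the dual of $M(F)$ is $M(F^\vee)$ when $L$ has a $D$-conformal structure and $K$ is the non-negative part of the grading. In the introduction to that paper it is conjectured that a functor with this property exists for every transitive pair $(L,K)$. The required structures were found one at a time: in \cite{CCK} for $W(r,s)$, $K(1,n)$, $E(3,6)$, $E(3,8)$ and $E(5,10)$, among others, and in \cite{CCK2}, with the help of a computer, for $E(4,4)$. The latter paper asks which graded $L$ have such a structure.

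Our main result (Theorem \ref{main}) is a duality which needs no assumption on $L$ and no choice of $K$. It is a contravariant functor $\DD$ on the bounded derived category of all finitely generated continuous $L$-modules, characterized in terms of continuous cohomology by
\begin{equation}\label{universal}
\Hom(\DD M,N)\cong H^0(L,M\otimes N).
\end{equation}
It satisfies $\DD^2\cong\mathrm{id}$ and, for all open subalgebras $K$ at once,
\begin{equation}\label{vermadual}
\DD M(F)\cong M(F^\vee)[r],\qquad r=\dim(L/K)_{\bar0}.
\end{equation}
This proves the conjecture, without transitivity (Corollary \ref{conjecture}). In the presence of a $D$-conformal structure, the conformal dual is, up to parity, the cohomology of $\DD M$ in degree $-r$ (Theorem \ref{comparison}). The conformal dual of the trivial module is zero when $r>0$, so the other cohomology modules are needed to get an involution, even for $E(4,4)$.

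Control of these modules has consequences for a simple infinite-dimensional $L$ of growth $m$. Every non-trivial finitely generated continuous module has Gelfand--Kirillov dimension at least $m$. The modules of dimension at most $m$ have finite length, and modulo trivial modules the duality is an exact involution on them (Theorems \ref{bernstein} and \ref{holonomic}). For the principal gradings it follows that $M(F)$ has an irreducible socle whenever $F^\vee$ is irreducible and non-trivial, and that the degenerate Verma modules fall canonically into complexes (Theorem \ref{socle} and Corollary \ref{complexes}). For the exceptional $L$, arrangements in complexes have been read off from the lists of singular vectors (see \cite{CCK3,CCK4} and the references there), and their existence is described as unexplained in \cite{CCK3}. Our argument uses no such list. On the other hand, it does not tell which modules are degenerate, nor what the homology of the complexes is.

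Finally, we answer the question of \cite{CCK2} whenever the coadjoint module $L^*$ is finitely generated over the even translations. This is always the case if $L$ is simple, or has a $D$-conformal structure over a finite Lie conformal superalgebra. Apart from the evident conditions on the grading, a $D$-conformal structure exists if and only if $L^*$ is reflexive (Theorem \ref{criterion}). For simple $L$ of growth at least $2$ the obstruction is $H^2(L,\F)$ (Corollary \ref{H2}). Thus the main theorem of \cite{CCK2} becomes immediate, whereas $H(m,n)$, $HO(n,n)$ and $SHO(n,n)$ have no $D$-conformal structure.

Several of the ideas used here are known in other settings. A duality for modules with a Verma flag over graded Lie algebras with a semi-infinite character is due to Arkhipov and Soergel \cite{So}, and was extended to superalgebras by Brundan \cite{Br}. The twist by a Berezinian appears in Chemla's work on induced modules \cite{Ch}. The definition \eqref{universal} is modelled on the semi-infinite pairing of Arkhipov and Gaitsgory. Dhillon \cite[Theorem 5.6]{Dh} proved that this pairing is perfect for Tate Lie algebras, so for purely even $L$ the existence of $\DD$ and formula \eqref{vermadual} should be regarded as known. If $L/K$ has odd elements, resolutions by the modules $M(F)$ are in general infinite; we work instead with an explicit Spencer complex, which also gives the dimension estimates on which Sections \ref{simple} and \ref{conformal} rest. These estimates are used as in the theory of rings of differential operators \cite{Bj}. The Lie conformal superalgebra in Theorem \ref{criterion} is a version of the reconstruction of a pseudoalgebra from its annihilation algebra in \cite{BDK}.

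We work over a field $\F$ of characteristic $0$. All spaces are $\Z/2\Z$-graded, symmetric and exterior powers are taken in the super sense, and $\Pi$ is the change of parity. Morphisms are even, while $\Hom$ denotes the superspace of even and odd homomorphisms. A module is called trivial if the algebra acts on it by zero.

\section{Continuous modules and their cohomology}
Let $L$ be a linearly compact Lie superalgebra and $L^*$ its continuous dual. An $L$-module is \emph{continuous} if each vector is annihilated by an open subspace. For every open subspace $A$ there is an open subspace $A'$ with $[A',L]\subset A$. Hence $L^*$ is a continuous module, and $A$ contains an open subalgebra, namely its intersection with its normalizer. The category $\cP=\cP(L)$ of continuous modules is abelian and closed under tensor products. It has enough injectives, obtained by taking the continuous vectors in injective $U(L)$-modules.

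Throughout, $K$ is an open subalgebra of $L$, and
\[V=L/K,\qquad \dim V=(r|s),\qquad S=S(V),\qquad S_0=S(V_{\bar0}).\]
Let $B$ be the one-dimensional $K$-module of parity $s$ with character \eqref{chi}. For a finite-dimensional $F\in\cP(K)$ we fix the parity of the shifted dual by setting $F^\vee=B\otimes F^*$.

Let $U_j$ be the standard filtration of $U(L)$. For $E\in\cP(K)$, the module $\Ind E=U(L)\otimes_{U(K)}E$ is continuous. It is filtered by the $K$-submodules $U_jE$, with $\gr\Ind E=S\otimes E$. The functor $\Ind$ is exact and left adjoint to restriction, so restriction to $K$ preserves injectives. Moreover $(\Ind E)\otimes N\cong\Ind(E\otimes N)$ for $N\in\cP$.

\begin{definition}
A \emph{good $K$-filtration} of $M\in\cP$ is an increasing exhaustive filtration by finite-dimensional $K$-submodules $M_j$, zero for $j\ll0$, such that $LM_j\subset M_{j+1}$ and $\gr M$ is a finitely generated $S$-module. We denote by $\cP_K$ the category of modules having such a filtration.
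\end{definition}

The objects of $\cP_K$ are the quotients of the Verma modules $M(F)=\Ind F$, with $\dim F<\infty$. Since $S$ is noetherian, $\cP_K$ is closed under submodules. Any finite set of vectors is annihilated by an open subalgebra, so the category $\cP^f$ of finitely generated continuous modules is the directed union of the $\cP_K$. In particular its objects are noetherian.

For $j\gg0$ we have $M_{j+1}=U_1M_j$, and $\dim M_j$ is a polynomial in $j$. Its degree $d(M)$ and its leading coefficient therefore depend neither on the filtration nor on $K$. The number $d(M)$ is the Gelfand--Kirillov dimension of $M$, and equals the dimension of the $S_0$-module $\gr M$. The modules with $d(M)\le d$ form a Serre subcategory $\cP_{\le d}$ of $\cP^f$.

Let $\cD^+(L)$ be the bounded below derived category of $\cP$, and let $\cD^f(L)$ be the subcategory of complexes with bounded, finitely generated cohomology. Every continuous module is a union of noetherian ones, so $\cD^f(L)$ is equivalent to the bounded derived category of $\cP^f$.

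For $N\in\cP$, let $C(L,N)=\Lambda L^*\otimes N$ be the continuous Chevalley--Eilenberg complex \cite{Fu}. It is the union, over all open $K$, of the relative subcomplexes $C(L,K;N)=\Hom_K(\Lambda V,N)$. For a bounded below complex $N$ we take the total complex. Since $C(L,-)$ is exact, its cohomology $H^i(L,-)$ is defined on $\cD^+(L)$.

For a graded $S$-module $X$, let $Q(X)=\Lambda V^*\otimes X$ be the Koszul complex, i.e.\ the cochain complex of the abelian Lie superalgebra $V$. It is the direct sum of the subcomplexes $Q_j(X)$, $j\in\Z$, where
\[Q_j^p(X)=\Lambda^pV^*\otimes X_{p+j}.\]

\begin{lemma}\label{koszul}
\begin{enumerate}
\item If $X$ is finitely generated, then $Q_j(X)$ is acyclic for $j\gg0$.
\item The cohomology of $Q(S)$ is concentrated in $p=r$, $j=s-r$, and is isomorphic to $B^*$ as a $K$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cohomology of $Q(X)$ is finitely generated over the noetherian algebra $\Lambda V^*\otimes S$. An element of $V\subset S$ acts on it by zero, the contraction being a homotopy. Hence the cohomology is finitely generated over $\Lambda V^*$, and multiplication by $V^*$ lowers $j$.

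(2) Let $e_1,\dots,e_r$ be a basis of $V_{\bar0}$ and $e_{r+1},\dots,e_{r+s}$ a basis of $V_{\bar1}$. Then $Q(S)$ is the tensor product of the complexes attached to the lines $\F e_i$, so its cohomology is spanned by $e_1^*\wedge\dots\wedge e_r^*\otimes e_{r+1}\cdots e_{r+s}$. Diagonal matrices act on this class by minus their supertrace. A character of $\mathfrak{gl}(V)$ is determined by its values on diagonal matrices, and $K$ acts through $\mathfrak{gl}(V)$.
\end{proof}

\begin{lemma}\label{relative}
If $M\in\cP_K$ and $I\in\cP$ is injective, then the inclusion $C(L,K;M\otimes I)\subset C(L,M\otimes I)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $J\in\cP(K)$ be injective. For an open subalgebra $K'\subset K$ we have
\[C(K,K';J)=\Hom_K\big(\Ind_{K'}^K\Lambda(K/K'),J\big).\]
The complex $\Ind_{K'}^K\Lambda(K/K')$ is a resolution of $\F$, because its associated graded is the Koszul resolution over $S(K/K')$. Taking the union over $K'$, we get $H^q(K,J)=0$ for $q>0$.

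The $K$-modules $\Lambda^pV^*\otimes M_j\otimes I$ are injective. Hence in the Hochschild--Serre spectral sequence of $K\subset L$ the terms $E_1^{p,q}=H^q(K,\Lambda^pV^*\otimes M\otimes I)$ vanish for $q>0$. The row $q=0$ is the relative complex.
\end{proof}

We shall also need the following form of Shapiro's lemma for induced modules.

\begin{lemma}\label{shapiro}
There is an isomorphism $H^i(L,\Ind E)\cong H^{i-r}(K,B^*\otimes E)$, natural in $E\in\cD^+(K)$.
\end{lemma}
\begin{proof}
Let $E$ be a module. View $V^*$ as a subspace of $L^*$, and filter $C=C(L,\Ind E)$ by the subcomplexes
\[C_j=\sum_p(\Lambda^pV^*\wedge\Lambda L^*)\otimes U_{p+j}E.\]
This filtration is exhaustive, and $C_j$ vanishes in cohomological degree $n$ when $j<-n$. We have
\[C_j/C_{j-1}=\bigoplus_p\Lambda K^*\otimes\Lambda^pV^*\otimes S^{p+j}V\otimes E.\]
Here the part of the differential which preserves $p$ is the differential of $K$. Of the terms raising $p$, only the one which also raises the degree in $U(L)$ survives, and it is the Koszul differential. Thus $C_j/C_{j-1}=C(K,Q_j(S)\otimes E)$, which is acyclic for $j\ne s-r$ by Lemma \ref{koszul}. So the maps
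\[C\longleftarrow C_{s-r}\longrightarrow C(K,Q_{s-r}(S)\otimes E)\]
are quasi-isomorphisms. By truncation, $Q_{s-r}(S)$ is quasi-isomorphic to $B^*[-r]$ as a complex of $K$-modules. All these maps are natural in $E$, and hence extend to bounded below complexes.
\end{proof}

\section{The duality functor}
\begin{definition}
A \emph{dual} of $M\in\cD^f(L)$ is an object $\DD M=\DD_LM$ of $\cD^f(L)$, together with an isomorphism \eqref{universal} which is natural in $N\in\cD^+(L)$. The element of $H^0(L,M\otimes\DD M)$ corresponding to the identity is the \emph{universal class}. For $M\in\cP^f$ we set
\[M^{(p)}=H^{-p}(\DD M).\]
\end{definition}

By Yoneda's lemma, duals are unique and functorial as soon as they exist.

\begin{proposition}\label{existence}
Every object of $\cD^f(L)$ has a dual, and $\DD$ is a triangulated contravariant functor. If $M\in\cP_K$ and $d(M)\le d$, then:
\begin{enumerate}
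\item $M^{(p)}\in\cP_K$ and $d(M^{(p)})\le p$, and $M^{(p)}=0$ unless $0\le p\le d$;
\item $M^{(d)}$ has a good $K$-filtration for which every non-zero $S_0$-submodule of $\gr M^{(d)}$ has dimension $d$. In particular, every non-zero submodule of $M^{(d)}$ has dimension $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the Spencer complex.} Choose a good $K$-filtration of $M$ and let $X=\gr M$. Call the filtration \emph{stable} if $Q_j(X)$ is acyclic for all $j>0$. By Lemma \ref{koszul}, this holds after replacing $M_\bullet$ by $M_{\bullet+n}$ for any large $n$, and we assume it from now on. For $N\in\cP$ the spaces
\[C_j^p(N)=\Hom_K(\Lambda^pV,M_{p+j}\otimes N),\qquad j\ge0,\]
form an increasing sequence of subcomplexes $C_j(N)$, with union $C(L,K;M\otimes N)$. If $I$ is injective, then $E\mapsto(E\otimes I)^K=\Hom_K(E^*,I)$ is exact on finite-dimensional continuous $K$-modules. Therefore $C_j(I)/C_{j-1}(I)=(Q_j(X)\otimes I)^K$, and this complex is acyclic for $j>0$. By Lemma \ref{relative}, the inclusion $C_0(I)\subset C(L,M\otimes I)$ is a quasi-isomorphism.

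Now $C_0^p(N)=\Hom_L(\Sigma^{-p},N)$, where
\[\Sigma^{-p}=\Ind(\Lambda^pV\otimes M_p^*),\qquad p\ge0.\]
The differential of $C_0(N)$ is natural in $N$, so it makes $\Sigma=\Sigma(M_\bullet)$ a complex of Verma modules. We have obtained a natural map
\begin{equation}\label{spencer}
\Hom_L(\Sigma,N)\longrightarrow C(L,M\otimes N),
\end{equation}
which is a quasi-isomorphism for injective $N$.

\emph{Step 2: its cohomology.} Define a good filtration of $\Sigma^{-p}$ by placing $U_a\cdot(\Lambda^pV\otimes(M_p/M_{b-1})^*)$ in filtration degree $a+p-b$, for $b\le p$. The differential of $\Sigma$ has three kinds of terms, coming from the action on $N$, the action on $M$, and the bracket. The first moves a factor $x$ of $\Lambda^pV$ into $U(L)$, the second composes the functional with $x$, and the third brackets two factors; in each case the functional is then restricted to $M_{p-1}$. The first two preserve the filtration degree, and the third lowers it. Hence
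\[\gr\Sigma=\bigoplus_{b\le p}S\otimes\Lambda^pV\otimes X_b^*,\]
with differential $\delta'+\delta''$, where $\delta'$ and $\delta''$ are the Koszul boundary maps for $S$ and $X^*$, and terms with $b>p$ are discarded.

Let $Y=\bigoplus_n\prod_{a-b=n}S^aV\otimes X_b^*$ be the span of the homogeneous linear maps $X\to S$. Let $V$ act on $Y$ through both factors, and let $\Gamma=\Lambda V\otimes Y$ be the Koszul chain complex. Then $\gr\Sigma$ is the quotient of $\Gamma$ by the subcomplex of terms with $b>p$. The part of this subcomplex with $a+p-b=n$ is
\[\prod_{j>0}S^{n+j}V\otimes Q_j(X)^*.\]
By stability $\delta''$ is exact on each factor, and $\delta'$ raises $j$ by one. So every cycle is a boundary, a preimage being found by induction on $j$. Thus $\Gamma\to\gr\Sigma$ is a quasi-isomorphism.

Define $Y_0$ as $Y$, with $S_0$ in place of $S$, and let $\Gamma_0=\Lambda V_{\bar0}\otimes Y_0$. The $V_{\bar1}$-module $Y=Y_0\otimes S(V_{\bar1})$ is a tensor product with the regular module, so it is freely generated by $Y_0$. Filtering by the degree in $\Lambda V_{\bar0}$, we see that $\Gamma_0\subset\Gamma$ is a quasi-isomorphism. Finally, $S_0\otimes\Lambda V_{\bar0}\otimes X$ is a free resolution of $X$ over $S_0$, and $\Lambda^pV_{\bar0}\cong\Lambda^{r-p}V_{\bar0}^*$. This gives isomorphisms of $S_0$-modules
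\begin{equation}\label{ext}
H^{-p}(\gr\Sigma)\cong H_p(\Gamma_0)\cong\Ext_{S_0}^{r-p}(X,S_0).
\end{equation}
(The sign with which $V$ acts on $X$ does not matter, since $X$ is graded.)

The module \eqref{ext} has dimension at most $p$, and vanishes unless $0\le p\le d$ \cite[Corollary 3.5.11]{BH}. For $p=d\le r$ it is $\Hom_{S_0}(X,S_0/(f_1,\dots,f_{r-d}))$, where the $f_i$ form a regular sequence annihilating $X$. Hence in this case all its non-zero submodules have dimension $d$. The filtration of $\Sigma$ is exhaustive and bounded below. By its spectral sequence, $\gr H^{-p}(\Sigma)$ is a subquotient of \eqref{ext}. For $p=d$ it is a submodule, because $H^{-d-1}(\gr\Sigma)=0$. So $\Sigma$ defines an object of $\cD^f(L)$ whose cohomology satisfies (1) and (2). Applying \eqref{spencer} to an injective resolution of $N$, we see that $\Sigma$ is a dual of $M$.

\emph{Step 3: complexes.} The terms of a bounded complex in $\cP^f$ lie in a common $\cP_K$. Choose stable filtrations on them from left to right, shifting each far enough for the differential to preserve the filtrations. By \eqref{spencer}, the total complex of the corresponding complexes $\Sigma$ is a dual. In the same way any chain map can be made to preserve the filtrations, and then $\Sigma$ takes its cone to the shifted cone of the dual map. Hence $\DD$ is triangulated.
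\end{proof}

\begin{theorem}\label{main}
Let $L$ be any linearly compact Lie superalgebra.
\begin{enumerate}
\item For every open subalgebra $K$ and every $E\in\cD^f(K)$ there is a natural isomorphism
\[\DD_L(\Ind E)\cong\Ind(B\otimes\DD_KE)[r].\]
In particular $\DD M(F)\cong M(F^\vee)[r]$ if $F$ is finite-dimensional.
\item There is a natural isomorphism $\DD\DD M\cong M$ for $M\in\cD^f(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{shapiro} we have, naturally in $N$,
\begin{align*}
H^0(L,(\Ind E)\otimes N)&\cong H^{-r}(K,E\otimes B^*\otimes N)\\
&\cong\Hom_{\cD^+(K)}(B\otimes\DD_KE[r],N)\\
&\cong\Hom_{\cD^+(L)}(\Ind(B\otimes\DD_KE)[r],N).
\end{align*}
If $F$ is finite-dimensional, then Step 1 above, applied to the pair $(K,K)$, gives $\DD_KF=F^*$.

(2) The symmetry of the tensor product gives natural isomorphisms
\[\sigma:\Hom(\DD M,N)\to\Hom(\DD N,M),\qquad M,N\in\cD^f(L),\]
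with $\sigma^2=1$. Let $\epsilon_M=\sigma(1_{\DD M}):\DD\DD M\to M$. By naturality,
\begin{equation}\label{counit}
\sigma(g)=\epsilon_M\circ\DD g\ \ \text{for }g:\DD M\to N,\qquad
\sigma(\DD f)=f\circ\epsilon_M\ \ \text{for }f:M\to N.
\end{equation}
The first formula gives $1_{\DD M}=\sigma(\epsilon_M)=\epsilon_{\DD M}\circ\DD\epsilon_M$, so $\epsilon_{\DD M}$ is a split epimorphism. By (1), every Verma module $P$ has the form $\DD M$, and $\DD\DD P\cong P$. Since $P$ is noetherian, $\epsilon_P$ is an isomorphism.

By the second formula in \eqref{counit}, $\epsilon_M$ is an isomorphism if and only if the maps
\[\theta_M^i:\Hom(M,N[i])\to\Hom(\DD(N[i]),\DD M),\qquad f\mapsto\DD f,\]
are bijective for all $N$ and $i$. Fix $N$ and $K$. For $M\in\cP_K$ the cohomology of $\DD M$ lies in degrees $\ge-r$. Hence both spaces vanish for all $i$ below a bound which does not depend on $M$. Suppose that $\theta^{i-1}$ is bijective on $\cP_K$. Given $M\in\cP_K$, choose an exact sequence $0\to M_1\to P\to M\to0$ in $\cP_K$, with $P$ a Verma module, and compare the two long exact sequences. As $\theta_P$ is bijective in all degrees, the five lemma shows that $\theta_M^i$ is injective. This applies also to $M_1$, and a second use of the five lemma shows that $\theta_M^i$ is bijective. By induction all $\theta^i_M$ are bijective for $M\in\cP^f$, and hence for all bounded complexes.
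\end{proof}

We obtain the conjecture of \cite{CCK}, for arbitrary pairs $(L,K)$.

\begin{corollary}\label{conjecture}
The assignment $M\mapsto M^{(r)}$ is a left exact contravariant functor from $\cP_K$ to itself. It takes $M(F)$ to $M(F^\vee)$, and induces isomorphisms
\[\Hom_L(M(F),M(G))\cong\Hom_L(M(G^\vee),M(F^\vee)).\]
\end{corollary}
\begin{proof}
Left exactness holds because $M^{(r+1)}=0$ on $\cP_K$. The rest follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{layers}
For $M\in\cP_{\le d}$ there is a natural map $M\to(M^{(d)})^{(d)}$ whose kernel and cokernel have dimension less than $d$. The functor $M\mapsto M^{(d)}$ induces an exact involutive anti-equivalence of $\cP_{\le d}/\cP_{\le d-1}$.
\end{corollary}
\begin{proof}
By Proposition \ref{existence} and the long exact sequence, the functor vanishes on $\cP_{\le d-1}$ and is exact modulo $\cP_{\le d-1}$. In the truncation triangle $M^{(d)}[d]\to\DD M\to T$, the cohomology of $T$ lies in $\cP_{\le d-1}$, and hence so does that of $\DD T$. Now take $H^0$ of the dual triangle $\DD T\to M\to\DD(M^{(d)})[-d]$.
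\end{proof}

The next lemma will be used in Section \ref{conformal}.

\begin{lemma}\label{restriction}
Let $\fd\subset L_{\bar0}$ be a subalgebra complementary to $K_{\bar0}$, and let $M\in\cP_K$. Then the restriction to $\fd$ of the universal class makes $\DD_LM$ a dual of the $\fd$-module $M$.
\end{lemma}
\begin{proof}
A good $K$-filtration of $M$ is also good for the pair $(\fd,0)$, and after a shift it is stable for both pairs. Under \eqref{spencer}, restriction of cochains corresponds to the evident map $\Sigma_\fd\to\Sigma$ between the two Spencer complexes. Its associated graded is induced by the inclusion $\Gamma_0\subset\Gamma$ of Step 2. Hence it is a quasi-isomorphism.
\end{proof}

\section{Irreducible and degenerate modules over simple Lie superalgebras}\label{simple}
In this section $L$ is simple and infinite-dimensional. The submodules of $L^*$ correspond to the closed ideals of $L$, so $L^*$ is irreducible. The \emph{growth} of $L$ is $m=d(L^*)\ge1$. For $M\in\cP_{\le m}$ we write $M^\vee=M^{(m)}$.

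\begin{theorem}\label{bernstein}
If $M\in\cP^f$ is not trivial, then $d(M)\ge m$.
\end{theorem}
\begin{proof}
Choose $K$ with $L^*\in\cP_K$. By Corollary \ref{layers}, $L^*$ embeds in $(L^*)^{\vee\vee}$. So by Proposition \ref{existence}(2), it has a good filtration $L^*_j$ such that all non-zero $S_0$-submodules of $\gr L^*$ have dimension $m$. Filter $L^*\otimes M$ by the subspaces $L^*_j\otimes M$. Then $L$ raises the filtration by at most one, and $S_0$ acts on the associated graded $(\gr L^*)\otimes M$ through the first factor only. Hence the symbol of any non-zero $w\in L^*\otimes M$ generates an $S_0$-module of dimension $m$. It follows that $\dim U_jw\ge cj^m$ for some $c>0$.

The map $\gamma:M\to L^*\otimes M$, sending $v$ to its coboundary, is a non-zero morphism of $L$-modules. If $\gamma(v)\neq0$, then $\dim U_jv\ge\dim U_j\gamma(v)\ge cj^m$.
\end{proof}

\begin{theorem}\label{holonomic}
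Let $M\in\cP_{\le m}$.
\begin{enumerate}
\item The module $M$ has finite length, and $M^{(p)}$ is trivial and finite-dimensional for $p<m$.
\item The map $M\to M^{\vee\vee}$ has kernel $M^L$ and trivial cokernel. The functor $M\mapsto M^\vee$ is an exact involution of the quotient of $\cP_{\le m}$ by the trivial modules.
\item If $I\in\cP_{\le m}$ is irreducible and non-trivial, then $I^\vee$ has a unique irreducible submodule $I^\dagger$. It is non-trivial, $I^\vee/I^\dagger$ is trivial, $I^{\dagger\dagger}\cong I$, and $[M:I]=[M^\vee:I^\dagger]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{bernstein}, $\cP_{\le m-1}$ consists of the finite-dimensional trivial modules. The function $e(M)=\lim_j m!\,j^{-m}\dim M_j$ takes values in $\Z_{\ge0}$, is additive, and vanishes only on $\cP_{\le m-1}$. In a descending chain of submodules, $e$ is constant from some term $N$ onwards. All later terms then contain $LN$, and $N/LN$ is finite-dimensional. So $M$ is artinian. With Proposition \ref{existence}(1), this proves (1).

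By Proposition \ref{existence}(2), a module of the form $M^\vee$ has no non-zero trivial submodule. So (2) follows from Corollary \ref{layers}. By (2), $I^\vee$ has exactly one non-trivial composition factor, which must then be its socle. The last two formulas in (3) also follow from (2).
\end{proof}

For the rest of this section, suppose that $L=\prod_{j\ge-h}\g_j$ is $\Z$-graded with finite-dimensional components. We take $K=\prod_{j\ge0}\g_j$ and assume that $r=m$. Since $L^*=U(\g_{<0})V^*$, the number $m$ is the exponent of growth of $\sum_{i\le j}\dim\g_i$. The assumption therefore holds for the principal gradings of the Lie superalgebras classified in \cite{K}, and in particular for the five exceptional ones.

Let $F$ range over the irreducible finite-dimensional $\g_0$-modules, extended to $K$ by letting $\g_j$ act by zero for $j>0$. This class is stable under $F\mapsto F^\vee$. The module $M(F)$ is called \emph{degenerate} if it is reducible. A vector is \emph{singular} if it is annihilated by all $\g_j$ with $j>0$.

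\begin{lemma}\label{head}
The module $M(F)$ has a unique maximal submodule, and the quotient $I(F)$ determines $F$. Every irreducible submodule of $M(F)$ is isomorphic to some $I(G)$.
\end{lemma}
\begin{proof}
The radical of $M(F)$ is stable under the action of $\F^\times$ defined by the grading. So the quotient $N$ by the radical is semisimple, graded in non-positive degrees, and generated by $N_0=F$. An endomorphism of $N$ is a finite sum of homogeneous endomorphisms of non-positive degrees. If $\pi$ is an idempotent one, its component of degree zero is $0$ or $1$, because $F$ is irreducible. Then $\pi$ or $1-\pi$ is an idempotent which strictly lowers degrees, and so it vanishes. Thus $N=I(F)$ is irreducible. Its space of singular vectors is $F$, since a singular vector of negative degree would generate a proper submodule.

As the degrees of $M(F)$ are bounded above, any non-zero submodule contains a non-zero singular vector. It then contains an irreducible finite-dimensional $\g_0$-module $G$ of such vectors, which gives the last statement.
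\end{proof}

\begin{theorem}\label{socle}
If $F^\vee$ is non-trivial, then $M(F)$ has a unique irreducible submodule $I(\tau F)$, and
\[I(\tau F)\cong I(F^\vee)^\dagger.\]
The map $\tau$ is a bijection from the isomorphism classes of those $F$ for which $F^\vee$ is non-trivial onto the isomorphism classes of non-trivial $F$.
\end{theorem}
\begin{proof}
The module $I(F^\vee)$ is non-trivial. So in the quotient category of Theorem \ref{holonomic}, $M(F^\vee)$ still has a unique maximal subobject, with quotient $I(F^\vee)$. Its dual $M(F)$ therefore has a unique irreducible subobject, isomorphic to $I(F^\vee)^\dagger$. Since $M(F)$ has no non-zero trivial submodule, distinct irreducible submodules give distinct irreducible subobjects. This proves the first statement.

By Lemma \ref{head}, it follows that the involution $\dagger$ preserves the set of non-trivial modules of the form $I(G)$. The map $\tau$ is the composition of $F\mapsto F^\vee$ with this involution.
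\end{proof}

Let $\varphi_F:M(\tau F)\to M(F)$ be a morphism with image $I(\tau F)$.

\begin{corollary}\label{complexes}
Every degenerate Verma module belongs to exactly one maximal sequence
\[\cdots\longrightarrow M(\tau^2F)\xrightarrow{\ \varphi_{\tau F}\ }M(\tau F)\xrightarrow{\ \varphi_F\ }M(F)\longrightarrow M(\tau^{-1}F)\longrightarrow\cdots.\]
This sequence is a complex with non-zero maps. It can stop on the right only at a module $M(G)$ with $G$ trivial, and on the left only at one with $G^\vee$ trivial. If the grading of $L$ is defined by an element of $\g_0$, its terms are pairwise non-isomorphic.
\end{corollary}
\begin{proof}
The sequences are the orbits of the partial bijection $\tau$, and Theorem \ref{socle} describes their ends. If $\tau G$ is defined and $M(G)$ is irreducible, then $\tau G=G$. Hence, in an orbit which contains a degenerate module, every term $M(G)$ with an incoming map is degenerate. The image of that map is then a proper submodule. It is annihilated by the outgoing map, which factors through $I(G)$. Finally, the eigenvalues of a grading element on $\tau G$ are those on $G$, lowered by a positive integer.
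\end{proof}

\begin{example}
Let $L=E(4,4)$ with its principal grading. Here $m=4$, $\chi=0$, and the grading is defined by the Euler vector field. So all degenerate $M(F)$ with $F$ non-trivial are partitioned into complexes which are infinite in both directions. Such an $M(F)$ has non-trivial head and socle, so it is irreducible if and only if it has only one non-trivial composition factor. By Theorem \ref{holonomic}, $M(F)$ is degenerate if and only if $M(F^*)$ is. The dual of the irreducible module $I(F)$ is $I(F)^\dagger=I(\tau(F^*))$.
\end{example}

\section{$D$-conformal structures}\label{conformal}
We use Lie conformal superalgebras $R$ of type $(r,t)$ and their conformal modules as in \cite[\S2]{CCK2}. Thus $\deb$, $\la$, $\mub$ and $\yb$ are sets of $r$ even and $t$ odd variables, $R$ is an $\F[\deb]$-module with a $\la$-bracket, and the annihilation algebra $\cA(R)$ is the quotient of $R\otimes\F[[\yb]]$ by the images of the operators $\de_i+\de_{y_i}$. We call $R$ \emph{finite} if it is finitely generated over $\F[\deb]$. In a $\Z$-graded $R=\bigoplus R_j$, the $\de_i$ and $\lambda_i$ have degree $-2$, and the $y_i$ have degree $2$. For $x\in R$, the classes of the products of $x$ with the monomials in $\yb$ are collected in a generating series $x_\la\in\cA(R)[[\la]]$. By \cite[\S2]{CCK},
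\begin{equation}\label{fields}
(\de_ix)_\la=-\lambda_ix_\la=-\de_{y_i}x_\la,\qquad[x_\la,z_\mub]=[x_\la z]_{\la+\mub}.
\end{equation}
The first equality expresses the linear relations which define $\cA(R)$.

Let $L=\prod_{j\ge-3}\g_j$ be graded with finite-dimensional components. We call the grading \emph{admissible} if $\g_{-1}$ and $\g_{-3}$ are purely odd and $\ad$ is injective on $\g_{-2}$. In these terms, a \emph{$D$-conformal structure} in the sense of \cite{CCK2} consists of an admissible grading and a graded isomorphism $L\cong\cA(R)$, under which $\ad$ identifies $\g_{-2}$ with the span of the $\de_{y_i}$. We then denote by $\de_i$ also the element of $\g_{-2}$ with $\ad\de_i=-\de_{y_i}$. Continuous $L$-modules are conformal $R$-modules on which the two meanings of $\de_i$ agree.

Fix an admissible grading, and let $K=\prod_{j\ge0}\g_j$. The subalgebra $\g_{-2}$ is abelian. Its even part $\fd=\langle\de_1,\dots,\de_r\rangle$ is complementary to $K_{\bar0}$, so $U(\fd)=S_0$ and $U(\g_{-2})=\F[\deb]$. Modules in $\cP_K$ are finitely generated over $S_0$, and Verma modules are free. For any $\F[\deb]$-module $X$, composition with the Berezin integral $\F[\deb]\to S_0$ (the coefficient of the product of all odd variables) is an isomorphism
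\begin{equation}\label{berezin}
\Hom_{\F[\deb]}(X,\F[\deb])\cong\Hom_{S_0}(X,S_0)
\end{equation}
of parity $t$. It is compatible with the maps to the double duals, so a finitely generated $X$ is reflexive over $\F[\deb]$ if and only if it is reflexive over $S_0$.

\begin{theorem}\label{criterion}
Let $L$ have an admissible grading, and let $L^*$ be finitely generated over $S_0$. Then this grading is part of a $D$-conformal structure if and only if $L^*$ is a reflexive $S_0$-module. In that case one can take $R=\Hom_{\F[\deb]}(L^*,\F[\deb])$, which is finite.
\end{theorem}
\begin{proof}
For a graded $\F[\deb]$-module $X$, let $X'$ be the span of the homogeneous $\F[\deb]$-linear maps $X\to\F[\deb]$. For any graded $R$, a homogeneous functional $\xi$ on $\cA(R)$ is the same as a homogeneous linear map $x\mapsto\xi(x_\la)\in\F[\la]$ which takes $\de_i$ to $-\lambda_i$. By \eqref{fields}, this identifies the graded dual of $\cA(R)$ with the $\F[\deb]$-module $R'$.

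Suppose that $L=\cA(R)$, so that $L^*=R'$. (In particular, the finiteness assumption on $L^*$ is automatic if $R$ is finite.) The map $R'\to R'''$ is split by the transpose of $R\to R''$. Its cokernel is $S_0$-torsion, since $R'$ is finitely generated, whereas $R'''$ is torsion-free. Hence the map is bijective and $L^*$ is reflexive.

Conversely, choose a homogeneous basis $\de_i$ of $\g_{-2}$. Let $R$ be the span of the homogeneous series $x_\la\in L[[\la]]$ such that $[\de_i,x_\la]=-\lambda_ix_\la$ for all $i$, and set $(\de_ix)_\la=-\lambda_ix_\la$. Pairing with $L^*$ identifies $R$ with $(L^*)'$. So $R$ is finitely generated, and its degrees are bounded above.

For homogeneous $x,z\in R$, the operator $\ad\de_i$ multiplies the series $[x_\la,z_{\mub-\la}]$ by $-\mu_i$. Hence the coefficient of a monomial of length $k$ in $\la$ is, as a series in $\mub$, an element of $R$ of degree $\deg x+\deg z+2k$. It vanishes for large $k$. There is therefore a unique $[x_\la z]\in\F[\la]\otimes R$ with $[x_\la,z_\mub]=[x_\la z]_{\la+\mub}$. Sesquilinearity follows from the definition of $\de_ix$. Conformal skew-symmetry and the conformal Jacobi identity, written for the series in $\la+\mub$ and in $\la+\mub+\boldsymbol\nu$ respectively, are the skew-symmetry and the Jacobi identity of $L$. So $R$ is a graded Lie conformal superalgebra.

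By \eqref{fields}, matching the coefficients of the generating series defines a graded homomorphism $\cA(R)\to L$, which intertwines $-\de_{y_i}$ with $\ad\de_i$. As $R$ is finite, both sides are the products of their finite-dimensional components. The transpose of this homomorphism is the canonical map $L^*\to R'=(L^*)''$. Hence it is an isomorphism if $L^*$ is reflexive.
\end{proof}

\begin{example}\label{E44}
Let $L=E(4,4)$, and double its principal grading. Then $\g_{<0}=\g_{-2}$ has dimension $(4|4)$, and the grading is admissible. The space $L$ consists of the formal vector fields and one-forms in $x_1,\dots,x_4$, and the fields $\de_{x_i}$ act by differentiating the coefficients. So $L^*$ is a free $S_0$-module of rank $8$. By Theorem \ref{criterion}, $E(4,4)$ has a $D$-conformal structure over a Lie conformal superalgebra of type $(4,4)$, which is the main result of \cite{CCK2}.
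\end{example}

\begin{corollary}\label{H2}
Let $L$ be simple and infinite-dimensional, of growth $m$. An admissible grading of $L$ is part of a $D$-conformal structure if and only if $r=m$ and either $m=1$ or $H^2(L,\F)=0$.
\end{corollary}
\begin{proof}
The irreducible module $L^*$ is locally finite over $K$. Hence it lies in $\cP_K$, and it is a finitely generated $S_0$-module of dimension $m\le r$. If $m<r$, it is torsion, and so not reflexive. Let $m=r$. By Theorem \ref{holonomic} there is an exact sequence
\[0\to L^*\to Z\to T\to0,\qquad Z=(L^*)^{\vee\vee},\]
with $T$ trivial and finite-dimensional. Dualizing a presentation of $(L^*)^\vee$ by Verma modules, we get an exact sequence $0\to Z\to P_0\to P_1$, where $P_0$ and $P_1$ are Verma modules. Thus $Z$ is the kernel of a map of finitely generated free $S_0$-modules, and so is reflexive. If $m=1$, then $L^*$ is torsion-free, hence free.

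Let $m\ge2$. Then $T$ is supported in codimension at least $2$, so $L^*$ is reflexive if and only if $T=0$. By Lemma \ref{shapiro}, $H^i(L,P_j)=0$ for $i\le1$. Hence $H^i(L,Z)=0$ for $i\le1$, and $T\cong H^1(L,L^*)$. A $1$-cocycle with values in $L^*$ is a continuous bilinear form on $L$ whose supersymmetric part is invariant. That part vanishes, because its radical is an open ideal. The skew-supersymmetric $1$-cocycles are the $2$-cocycles with values in $\F$, and the coboundaries are the same. So $T\cong H^2(L,\F)$.
\end{proof}

\begin{example}
The simple Lie superalgebras $H(m,n)$ with $m\ge2$, $HO(n,n)$ with $n\ge2$, and $SHO(n,n)$ with $n\ge3$ have growth at least $2$. Each is the quotient by the constants of a Lie superalgebra of functions, in which the bracket of two suitable coordinates is $1$ \cite{K}. This central extension does not split, since the images of the two coordinates commute. Hence none of them has a $D$-conformal structure, for any grading with finite-dimensional components. The results of Sections 3 and \ref{simple} nevertheless apply to them.
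\end{example}

It remains to compare $\DD$ with the functor of \cite{CCK,CCK2}. The conformal dual $M^c$ of $M$ consists of the maps $f_\la:M\to\F[\la]$ which take $\de_i$ to $\lambda_i$, with
\[(\de_if)_\la=-\lambda_if_\la,\qquad(x_\la f)_\mub(v)=-(-1)^{p(x)p(f)}f_{\mub-\la}(x_\la v).\]

\begin{theorem}\label{comparison}
Let $L$ have a $D$-conformal structure over a Lie conformal superalgebra $R$ of type $(r,t)$. Then $M^c\cong\Pi^tM^{(r)}$ as $L$-modules, naturally in $M\in\cP_K$.
\end{theorem}
\begin{proof}
Both functors are left exact, and every morphism in $\cP_K$ lifts to a morphism between suitable presentations by Verma modules. So it suffices to construct a natural isomorphism for Verma modules $M$. In the formulas below we omit the signs prescribed by the sign rule.

Let $N=M^{(r)}$ and $W=M\otimes N$. Represent the universal class by a cocycle $c\in C^r(L,W)$, and write
\[w=c(\de_1,\dots,\de_r)=\sum_kv_k\otimes n_k.\]
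For $f\in M^c$, let $g:M\to\F[\lambda_1,\dots,\lambda_r]$ be its Berezin integral, and put
\[\Phi(f)=\sum_kg_{-\deb}(v_k)\,n_k\in N.\]
This depends only on the class of $w$ in $W/\fd W=H^r(\fd,W)$, so $\Phi$ is natural in $M$. Modulo $\fd W$ we may take the $v_k$ to be a basis of $M$ over $S_0$. By Lemma \ref{restriction}, for every $\fd$-module $N_1$ the map
\[\Hom_\fd(N,N_1)\to H^r(\fd,M\otimes N_1)=\bigoplus_kv_k\otimes N_1,\qquad\psi\mapsto\sum_kv_k\otimes\psi(n_k),\]
is bijective. Hence the $n_k$ form a basis of $N$ over $S_0$. By \eqref{berezin}, $\Phi$ is a bijection of parity $t$.

Let $x\in R$. Since $[x_\la,\de_i]=\lambda_ix_\la$ for $i\le r$, the equation $dc(x_\la,\de_1,\dots,\de_r)=0$ reads
\begin{equation}\label{cocycle}
x_\la w=\sum_{i=1}^r(-1)^{i-1}(\de_i+\lambda_i)\,c(x_\la,\de_1,\dots,\widehat{\de_i},\dots,\de_r).
\end{equation}
Define an $\F[\la]$-linear map $\Theta:W[\la]\to N[\la]$ by $\Theta(v\otimes n)=g_{-\deb-\la}(v)\,n$. For $i\le r$ we have
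\[\Theta(\de_iv\otimes n)=-(\de_i+\lambda_i)\Theta(v\otimes n),\qquad\Theta(v\otimes\de_in)=\de_i\Theta(v\otimes n).\]
So $\Theta$ annihilates $(\de_i+\lambda_i)W[\la]$, and \eqref{cocycle} gives $\Theta(x_\la w)=0$. On the other hand, $x_\la\de_i=(\de_i+\lambda_i)x_\la$, and the Berezin integral is invariant under translation of the odd variables. Therefore
\[x_\la\Phi(f)=\sum_kg_{-\deb-\la}(v_k)\,x_\la n_k,\qquad
\Phi(x_\la f)=-\sum_kg_{-\deb-\la}(x_\la v_k)\,n_k.\]
The difference is $\Theta(x_\la w)=0$. The coefficients of the series $x_\la$ span a dense subspace of $L$, so $\Phi$ is $L$-linear.
\end{proof}

\end{document}
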